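\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FF}{\mathbb F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Distributed Simulation of Quantum Measurements:\\ A Layered Inner Bound and the Nonexistence\\ of a Single-Letter Rate Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice and Bob hold the two parts of many copies of a bipartite state. Each measures locally and sends a message to Charlie, who must reproduce the outcomes of a given measurement together with their correlation with a reference. The largest known inner bounds on the communication and shared randomness rates use either unstructured codes or the coset codes of Atif and Pradhan. We show that the coset-code bound is false as stated and supply a missing inequality. We then give a layered inner bound that strictly contains the convex hull of the two bounds, the second in its corrected form, and we prove that it is exact for every product state. For general states, we prove that no single-letter formula with auxiliary systems of bounded dimension can be exact. The reason is an explicit family of problems in fixed dimension for which the rates $(2,t,0,0)$ are achievable precisely when $1/t$ is an integer. Finally, it is undecidable whether a given achievable rate is optimal, even for computing a function of classical sources with one EPR pair per letter.
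\end{abstract}

\section{Introduction}

Winter's measurement compression theorem \cite{Winter} determines the communication and common randomness needed to reproduce the outcomes of a quantum measurement at a distant receiver. Wilde, Hayden, Buscemi and Hsieh \cite{WHBH} solved the version in which the receiver may also use private randomness. Both answers are single-letter formulas.

Atif, Heidari and Pradhan \cite{AHP} introduced the version with two encoders and proved an inner bound using unstructured codes. Atif and Pradhan \cite{AP} treated measurements whose outcome depends on two local outcomes through their sum in a finite field. Following K\"orner and Marton \cite{KM}, they used coset codes to convey only the sum. Padakandla \cite{Pad} and Bernard and Padakandla \cite{BP1,BP2} have since developed one-shot versions and extensions to instruments and side information. The recent account \cite{BP2} lists the bounds of \cite{AHP,AP} as the largest known asymptotic ones for this problem, and the rate region as open.

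We first enlarge these bounds (Theorem~\ref{thm:inner}). In doing so we find that Theorem~1 of the arXiv version of \cite{AP} needs a sixth inequality (Proposition~\ref{prop:false}). The natural goal is then a single-letter formula for the whole region. We obtain one for product states (Theorem~\ref{thm:product}) and prove that none exists in general (Theorem~\ref{thm:integer} and Corollary~\ref{cor:noformula}). We also show that optimality of a rate is undecidable (Theorem~\ref{thm:halt}). The proofs rest on three ideas.

\begin{itemize}
\item \textbf{Linear hashing of ideal outcomes.} We adapt the output-statistics method of Yassaee, Aref and Gohari \cite{YAG}, with an unstructured and a structured layer as in Ahlswede and Han \cite{AH}. To handle several entropy conditions at once, we split the error into terms that are smoothed separately. This idea comes from \cite{CGB,CW}. Here the terms are indexed by subspaces.

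\item \textbf{A rate constraint that forces an operator identity.} Four projections can sum to a scalar only for a countable set of scalars \cite{KRS}. The associated correlations were used for self-testing in \cite{MPS}, and by Gao, Ji and Liu \cite{GJL} to show that quantum correlation sets are not semialgebraic. Those results concern a single experiment without communication. We transfer the phenomenon to an asymptotic rate region. Bob's answer is masked by an input bit, so a tight rate leaves him no room to reveal his question. Questions are asked rarely, so one EPR pair per copy suffices.

\item \textbf{Detecting an arbitrarily small gain.} Nonlocal games have yielded undecidability for channel problems with unlimited entanglement \cite{LALS,Mestel}. Our encoders have limited entanglement and can play the games of \cite{MIP} on only a small fraction of the copies. We build a source for which Slepian--Wolf coding is exactly optimal unless the game has a perfect strategy.
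\end{itemize}

Section~\ref{sec:prelim} defines the problem and Section~\ref{sec:main} states the results. Section~\ref{sec:lemmas} collects four lemmas. Sections~\ref{sec:p1}--\ref{sec:p4} prove the theorems, and Section~\ref{sec:concl} concludes. The remaining proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.} Logarithms are in base two, $H$ is the von Neumann entropy, $h$ is the binary entropy, and $x^+=\max(x,0)$. We write $\Phi_d$ for the standard maximally entangled state of Schmidt rank $d$, and $\pi_K$ for the uniform state of a register $K$. All physical systems are finite dimensional. Standard entropy and distance inequalities can be found in \cite{Wilde}.

Fix a state $\rho_{AB}$ with purification $\Psi_{RAB}$, and a POVM $M$ on $AB$ with outcome $Z\in\mathcal Z$. Let $\omega_{RZ}=(\mathrm{id}_R\otimes M)(\Psi_{RAB})$.

\begin{definition}[Faithful simulation \cite{AP}]
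In an $(n,\Theta_1,\Theta_2,N_1,N_2)$ protocol, $\mu_1$ and $\mu_2$ are independent and uniform on sets of sizes $N_1$ and $N_2$. Alice measures $A^n$ with a POVM selected by $\mu_1$, whose outcome $L_1$ takes at most $\Theta_1$ values. Bob obtains $L_2$ from $B^n$ and $\mu_2$ in the same way. Charlie draws $Z^n$ from a distribution that depends on $(L_1,L_2,\mu_1,\mu_2)$. The protocol is \emph{$\epsilon$-faithful} if the state of $R^nZ^n$ is within $\epsilon$ of $\omega_{RZ}^{\otimes n}$ in trace norm.

A nonnegative quadruple $(R_1,R_2,C_1,C_2)$ is \emph{achievable} if, for every $\epsilon>0$ and all large $n$, there is an $\epsilon$-faithful protocol with $\log\Theta_i\le n(R_i+\epsilon)$ and $\log N_i\le n(C_i+\epsilon)$.
\end{definition}

In \cite{AP} the encoders may use sub-POVMs, and the missing weight is added to the error. Completing a sub-POVM costs one outcome, so the region is the same. The region is closed, and it is convex by time sharing.

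\section{Main Results}\label{sec:main}

\subsection{A Layered Inner Bound}

\begin{definition}
A \emph{local model} consists of a finite field $\FF$, a POVM on $A$ with outcome $(S,U)\in\FF^2$, a POVM on $B$ with outcome $(T,V)\in\FF^2$, and a stochastic map from $(S,T,W)$ to $Z$, where $W=U+V$. Applied to $\Psi_{RAB}$, these must produce $\omega_{RZ}$.
\end{definition}

Entropies conditioned on $RB$ refer to the state after Alice's measurement alone, and those conditioned on $RA$ to the state after Bob's alone. All others refer to the final state of $RSTUVZ$. For a set $\cJ$ of variables we write $r(\cJ)=\sum_{X\in\cJ}r_X$, and similarly for $k$ and $f$.

\begin{theorem}\label{thm:inner}
Fix a local model. Let $0\le f_X\le k_X\le r_X$ for $X\in\{S,T,U,V\}$, with $r_U=r_V=:r_W$. Suppose that
\begin{align}
r(\cJ)&\ge H(\cJ\mid\{S,T,W\}\setminus\cJ), &&\cJ\subseteq\{S,T,W\},\label{c1}\\
k(\cJ)&\le H(\cJ|RB), &&\cJ\subseteq\{S,U\},\label{c2}\\
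k(\cJ)&\le H(\cJ|RA), &&\cJ\subseteq\{T,V\},\label{c3}\\
f(\cJ)&\le H(\cJ|RZ), &&\cJ\subseteq\{S,T,U,V\},\label{c4}\\
f(\cJ)+f_U+f_V-r_W&\le H(\cJ,U+\lambda V|RZ), &&\cJ\subseteq\{S,T\},\ \lambda\in\FF\setminus\{0\}.\label{c5}
\end{align}
Then a quadruple is achievable if
\begin{align*}
R_1&\ge r_S+r_W-k_S-k_U, & C_1&\ge k_S+k_U-f_S-f_U,\\
R_2&\ge r_T+r_W-k_T-k_V, & C_2&\ge k_T+k_V-f_T-f_V.
\end{align*}
\end{theorem}

The proof is in Section~\ref{sec:p1}. Each layer alone gives an explicit region. Write $\Sigma=R_1+R_2+C_1+C_2$.

\begin{corollary}\label{cor:layers}
\textup{(a)} If $S$ and $T$ are constant, a nonnegative quadruple is achievable when
\begin{equation}\label{five}
\begin{gathered}
R_1\ge H(W)-H(U|RB),\qquad R_1+C_1\ge H(W)-H(U|RZ),\\
R_2\ge H(W)-H(V|RA),\qquad R_2+C_2\ge H(W)-H(V|RZ),\\
\Sigma\ge 2H(W)-H(UV|RZ),
\end{gathered}
\end{equation}
and
\begin{equation}\label{six}
\Sigma\ge I(W;RZ).
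\end{equation}
\textup{(b)} If $U$ and $V$ are constant, a nonnegative quadruple is achievable when some $(r_S,r_T)$ in the Slepian--Wolf region of $(S,T)$ satisfies
\begin{gather*}
R_1\ge r_S-H(S|RB),\qquad R_1+C_1\ge r_S-H(S|RZ),\\
R_2\ge r_T-H(T|RA),\qquad R_2+C_2\ge r_T-H(T|RZ),\\
\Sigma\ge r_S+r_T-H(ST|RZ).
\end{gather*}
\end{corollary}

Eliminating $r_S$ and $r_T$ in (b) gives the unstructured bound of \cite{AHP}. The inequalities \eqref{five} are those of \cite[Theorem~1]{AP}, rewritten using $H(W|V)=H(U|V)$ and $H(W|U)=H(V|U)$. They imply \eqref{six} whenever $H(U|WRZ)\le H(W)$, and in that case we recover the region of \cite{AP}. They are not sufficient in general.

\begin{proposition}\label{prop:false}
There are a state and a POVM satisfying the hypotheses of \cite[Theorem~1]{AP}, over a prime field, for which \eqref{five} admits a quadruple that is not achievable.
\end{proposition}

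The corollary and the proposition are proved in Appendix~\ref{app:prop}.

\begin{remark}
The coding argument of \cite{AP} yields two asymmetric regions, and a later lemma there identifies their convex hull with \eqref{five}. That identification is the step that fails. In the first region $R_1+C_1\ge H(W)-H(W|RZV)\ge I(W;RZ)$, and the second is symmetric to it. Both therefore satisfy \eqref{five} and \eqref{six}, so Corollary~\ref{cor:layers}(a) contains their convex hull.
\end{remark}

\begin{remark}
A local model needs to agree with $M$ only on the support of $\rho_{AB}$. For a pure state, constant outcomes suffice and $(0,0,0,0)$ is achievable. This covers the Bell-state examples of \cite{AP}.
\end{remark}

\begin{example}[Strict improvement]
Alice holds independent fair bits $X_1,X_2$. Bob holds $Y=X_1\oplus N$, where $N$ is independent of them and $\Pr(N=1)=\nu\in(0,1/2)$. Let $Z=(N,X_2)$. Theorem~\ref{thm:inner}, with $S=X_2$, $U=X_1$, $V=Y$ and $k=f=0$, achieves $(1+h(\nu),h(\nu),0,0)$.

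In any model for \eqref{five}, we have $H(U|RB)\le H(W|RV)\le H(W|R)$, and symmetrically for $V$. Hence both rates are at least $I(W;R)\ge H(Z)=1+h(\nu)$. In any model for (b),
\[
R_1+R_2\ge H(ST)-H(S|RT)-H(T|R)=I(ST;R).
\]
The inputs have full support, and changing either party's input alone changes $Z$. So $S$ determines $(X_1,X_2)$ and $T$ determines $Y$, which gives $I(ST;R)\ge2+h(\nu)$. The convex hull of both regions, over all models, therefore has $R_1+R_2\ge2+h(\nu)>1+2h(\nu)$.
\end{example}

\subsection{The Exact Region for Product States}

\begin{theorem}\label{thm:product}
Let $\rho_{AB}=\rho_A\otimes\rho_B$ and $N=|\mathcal Z|(\dim A\dim B)^2$. The achievable region is the closed convex hull of the nonnegative quadruples satisfying
\begin{equation}\label{prod}
\begin{gathered}
R_1\ge I(S;R),\qquad R_2\ge I(T;R),\qquad \Sigma\ge I(ST;RZ),\\
R_1+C_1\ge I(S;RZ),\qquad R_2+C_2\ge I(T;RZ)
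\end{gathered}
\end{equation}
for some local model in which $U,V$ are constant and $S,T$ take at most $N^2$ values each.
\end{theorem}

The proof, in Section~\ref{sec:p2}, extends the point-to-point converse of \cite{WHBH}. Related converses for classical sources appear in \cite{Kurri}.

\subsection{No Single-Letter Formula in General}

\begin{definition}
Let $p(x,y)$ be a distribution and $P(z|x,y)$ a stochastic map. The associated \emph{EPR task} is
\[
\rho_{AB}=\Phi_2\otimes\sum_{x,y}p(x,y)|x,y\rangle\langle x,y|,\qquad
M_z=I\otimes\sum_{x,y}P(z|x,y)|x,y\rangle\langle x,y|.
\]
Alice holds $X$ and one half of $\Phi_2$. Bob holds $Y$ and the other half.
\end{definition}

Such a POVM is diagonal in a product basis, so it is separable in the sense of \cite{AP}. If the encoders read their inputs in this basis, the simulation error is the $\ell_1$ error in the law of $(X^n,Y^n,Z^n)$.

For $0<t\le1/8$, define an EPR task $\mathsf T_t$ as follows. With probability $1-t$, both inputs equal $\bot$. Otherwise the copy is \emph{active}: $X$ is uniform on $\{1,2,3,4\}$, and $Y=(J,C)$ is independent of $X$ and uniform on $\{0,1,2,3,4\}\times\{\pm1\}$. The output is $\bot$ if either input is $\bot$. On an active copy it is $(a,b)\in\{\pm1\}^2$ with probability
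\begin{equation}\label{target}
P(a,b|x,j,c)=\tfrac14\bigl(1+at+bc\,\beta_j+abc\,\kappa_{xj}\bigr).
\end{equation}
Here $\beta_0=1$, $\beta_j=t$ for $j\ge1$, and
\[
\kappa_{x0}=t,\qquad \kappa_{xx}=1,\qquad \kappa_{xj}=\kappa:=(4t^2-1)/3\quad(j\ne0,x).
\]
These probabilities are nonnegative because $1-2t+\kappa=\frac23(1-t)(1-2t)$. For every $t$ we have $\dim A=10$, $\dim B=22$ and $|\mathcal Z|=5$.

\begin{theorem}\label{thm:integer}
If $1/t$ is an integer, then $(2,t,0,0)$ is achievable for $\mathsf T_t$. Otherwise no quadruple with $R_2\le t$ is achievable.
\end{theorem}

The proof is in Section~\ref{sec:p3}.

For given dimensions, call a set of tuples $(\rho_{AB},M,R_1,R_2,C_1,C_2)$ a \emph{finite-letter region} if it is definable in the real exponential field. This means that it is described by a finite formula using real constants, arithmetic, order, the exponential function, logical connectives and quantifiers over real variables. Eigenvalues are definable, so entropies are too. The class therefore includes every region given by entropic inequalities on a fixed number of copies, with classical or quantum auxiliary systems of bounded dimension. It is closed under unions and intersections over such auxiliaries, convex hulls and closures. The region of Theorem~\ref{thm:product} is an example.

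\begin{corollary}\label{cor:noformula}
For $(\dim A,\dim B,|\mathcal Z|)=(10,22,5)$, the achievable region is not a finite-letter region, even when $M$ is restricted to be separable. Every finite-letter inner bound misses the achievable point $(2,1/m,0,0)$ of $\mathsf T_{1/m}$ for all but finitely many integers $m$.
\end{corollary}

\begin{proof}
The entries of $\mathsf T_t$ are polynomials in $t$. So the set of $t\in(0,1/8]$ for which a finite-letter region contains $(2,t,0,0)$ is definable. By Wilkie's theorem \cite{Wilkie}, every definable subset of $\mathbb R$ is a finite union of points and intervals. For an inner bound, Theorem~\ref{thm:integer} places this set inside $\{1/8,1/9,\dots\}$, so it is finite.
\end{proof}

\begin{remark}
The bound on the auxiliary dimensions matters. Formulas that quantify over random variables with unrestricted alphabets are far more expressive \cite{Li}, and the corollary does not address them.
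\end{remark}

Let $R_2^*$ be the infimum of $R_2$ over all achievable quadruples. The last theorem is proved in Section~\ref{sec:p4}.

\begin{theorem}\label{thm:halt}
There is an algorithm that maps a Turing machine to an EPR task and a number $r$ with the following properties. The input probabilities are rational, and $Z$ is a function of $(X,Y)$. Slepian--Wolf coding achieves $R_2=r$. Finally, $R_2^*<r$ if and only if the machine halts.
\end{theorem}

\section{Useful Lemmas}\label{sec:lemmas}

The proofs of these lemmas are in Appendix~\ref{app:lem}.

Let $\xi\in\FF^d$ be a classical vector with quantum side information $E$, in a state $\sigma$. For a subspace $\cL$ of linear forms on $\FF^d$, let $H(\cL|E)$ be the conditional entropy of the values of these forms at $\xi$.

\begin{lemma}[Linear hashing]\label{lem:hash}
Fix subspaces $\cA_1,\dots,\cA_s$ of linear forms and $\delta>0$. For each $n$, let $G_1,\dots,G_s$ be independent uniform matrices over $\FF$, where $G_i$ is $m_i\times n$. On $n$ copies of $\sigma$, let $K$ list the vectors $G_i\,\ell(\xi)^n$ for all $i$ and all $\ell$ in a basis of $\cA_i$. Suppose that, for all $n$ and all subspaces $\cL$,
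\begin{equation}\label{hashcond}
\log|\FF|\sum_i m_i\dim(\cA_i\cap\cL)\le(1-\delta)\,nH(\cL|E).
\end{equation}
Then $\mathbb E\|\sigma_{KE^n}-\pi_K\otimes\sigma_E^{\otimes n}\|_1\to0$.
\end{lemma}

It suffices to check \eqref{hashcond} when $\cL=\sum_i(\cA_i\cap\cL)$. Indeed, replacing $\cL$ by this sum preserves the left side and cannot increase the right side.

\begin{lemma}[Prescribing part of an outcome]\label{lem:uhl}
Let $\psi_{AE}$ be pure. Suppose a POVM on $A$ with outcome $(K,L)$ produces $\sigma_{KLE}$, where $\|\sigma_{KE}-\pi_K\otimes\psi_E\|_1\le\epsilon$. Then there are POVMs on $A$, indexed by $k$ and with outcome $L$, such that drawing $K$ uniformly and applying the corresponding POVM produces $\sigma_{KLE}$ up to error $\epsilon+2\sqrt{2\epsilon}$.
\end{lemma}

\begin{lemma}[Reduction to one copy]\label{lem:one}
Let $(R_1,R_2,C_1,C_2)$ be achievable for an EPR task. For every $\epsilon>0$ there are states $\sigma_y$ on a finite-dimensional system $E$, and POVMs $\{M^x_z\}_z$ on $E$, such that
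\[
\sum_{x,y,z}p(x,y)\bigl|\Tr M^x_z\sigma_y-P(z|x,y)\bigr|\le\epsilon,\qquad I(Y;E|X)\le R_2+\epsilon.
\]
The information is evaluated on $\sum p(x,y)|x,y\rangle\langle x,y|\otimes\sigma_y$.
\end{lemma}

The next lemma is due to Kruglyak, Rabanovich and Samoilenko \cite{KRS}. A \emph{reflection} is a self-adjoint operator whose square is $I$.

\begin{lemma}[Four reflections]\label{lem:four}
Let $0<t\le1/2$. If four reflections on a nonzero Hilbert space, of any dimension, sum to $4tI$, then $1/t$ is an integer. Conversely, if $t=1/m$, there are four real $m\times m$ reflections with this sum.
\end{lemma}

We also use a simple conversion. From $n$ EPR pairs, Alice and Bob can obtain $\Phi_D$ without communication, with failure probability at most $D2^{-n}$. Each tests whether the basis index lies below the largest multiple of $D$ not exceeding $2^n$. On success, the state is $\Phi_D$ tensored with another maximally entangled state.

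\section{Proof of Theorem~\ref{thm:inner}}\label{sec:p1}

\subsection{Construction of the Hashes}

Fix $\delta\in(0,1)$ and put $n'=n/\log|\FF|$. For $X\in\{S,T,W\}$, choose independently a uniform matrix $G_X$ with $n$ columns and $\lceil n'(r_X+\delta)\rceil$ rows. Set $G_U=G_V=G_W$. In the \emph{ideal experiment}, each copy is measured as in the model and $Z^n$ is drawn from $(S^n,T^n,W^n)$. Alice computes $G_SS^n$ and $G_UU^n$, and Bob computes $G_TT^n$ and $G_VV^n$.

For $X\in\{S,T,U,V\}$, call $\lfloor(1-\delta)n'k_X\rfloor$ entries of $G_XX^n$ \emph{withheld}, and call $\lfloor(1-\delta)n'f_X\rfloor$ of those \emph{frozen}. Count these entries from the top for $S,T,U$, and from the bottom for $V$. The frozen entries of $U$ and $V$ then share at most $(1-\delta)n'(f_U+f_V-r_W)^+$ rows of $G_W$.

Let $K_1$ be Alice's withheld entries and $L_1$ her other entries. Write $K_1=(F_1,\mu_1)$, where $F_1$ is the frozen part. Define $K_2=(F_2,\mu_2)$ and $L_2$ for Bob in the same way.

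\subsection{Decoder Mapping}

From $(K_1,L_1,K_2,L_2)$, Charlie obtains $G_SS^n$, $G_TT^n$ and $G_WW^n=G_UU^n+G_VV^n$. He looks for the unique jointly typical triple with these hashes and applies the model's stochastic map to it. A candidate that differs from the true triple exactly in the components $\cJ$ has the same hashes with probability at most $2^{-n(r(\cJ)+\delta)}$. By \eqref{c1} and the usual Slepian--Wolf union bound, the expected decoding error tends to zero.

\subsection{Trace Distance}

\noindent\textbf{Step 1: Independence in the ideal experiment.}
By \eqref{c2} and Lemma~\ref{lem:hash}, $K_1$ is asymptotically uniform and independent of $R^nB^n$. By \eqref{c3}, the same holds for $K_2$ and $R^nA^n$.

Next apply the lemma to $F=(F_1,F_2)$, with $\xi=(S,T,U,V)$ and $E=RZ$. The subspaces $\cA_i$ are $\langle S\rangle$, $\langle T\rangle$, $\langle U\rangle$, $\langle V\rangle$ and $\langle U,V\rangle$, the last corresponding to the shared rows. We need only consider $\cL$ spanned by a set $\cJ\subseteq\{S,T\}$ and a subspace $\cL_0\subseteq\langle U,V\rangle$. The left side of \eqref{hashcond} is at most $(1-\delta)n(f(\cJ)+g)$, where
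\[
\begin{array}{c|ccccc}
\cL_0&0&\langle U\rangle&\langle V\rangle&\langle U+\lambda V\rangle,\ \lambda\ne0&\langle U,V\rangle\\ \hline
g&0&f_U&f_V&(f_U+f_V-r_W)^+&f_U+f_V
\end{array}
\]
Conditions \eqref{c4} and \eqref{c5} cover all these cases. So $F$ is asymptotically uniform and independent of $R^nZ^n$. Fix matrices for which these three errors and the decoding error are all $o(1)$.

\medskip\noindent\textbf{Step 2: Replacing the measurements.}
Apply Lemma~\ref{lem:uhl} to Alice with $E=R^nB^n$, and to Bob with $E=R^nA^n$. This gives encoders that receive independent uniform $K_1,K_2$ and measure $L_1,L_2$. Replace the two ideal measurements by these encoders, one at a time. In each replacement the other party's operation acts on $E$, so it cannot increase the error. The state of $R^nK_1L_1K_2L_2$ therefore changes by $o(1)$. After decoding, the state of $FR^nZ^n$ is within $o(1)$ of $\pi_F\otimes\omega_{RZ}^{\otimes n}$.

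\medskip\noindent\textbf{Step 3: Fixing the frozen entries.}
Now $F$ is exactly uniform. Hence, for some value of $F$, the conditional state of $R^nZ^n$ is within $o(1)$ of $\omega_{RZ}^{\otimes n}$. Fix that value. The result is a protocol with messages $L_i$ and shared randomness $\mu_i$.

\subsection{Rate Constraints}

The lengths of $L_i$ and $\mu_i$ give the stated rates up to $O(\delta)+o(1)$. Letting $\delta\to0$ completes the proof.\qed

\section{Proof of Theorem~\ref{thm:product}}\label{sec:p2}

For a product state, $S$ and $T$ are independent, $H(S|RB)=H(S|R)$ and $H(T|RA)=H(T|R)$. Achievability is therefore Corollary~\ref{cor:layers}(b) with $r_S=H(S)$ and $r_T=H(T)$.

For the converse, restrict $A$ and $B$ to the supports of $\rho_A$ and $\rho_B$. Fix an achievable quadruple and weights $a_i,b_i\ge0$, and put $\Lambda=\sum_i(a_iR_i+b_iC_i)$. The stated region is closed, convex and closed under increasing the rates. It thus suffices to find a point in it whose weighted sum is at most $\Lambda$.

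Let $c_i=\min(a_i,b_i)$, and assume $c_1\ge c_2$ by symmetry. A \emph{triple} will mean two local POVMs with outcomes $S,T$ and a stochastic map to $Z$, whether or not they produce $\omega_{RZ}$. For a triple, define
\[
\Upsilon=(a_1-c_1)I(S;R)+(a_2-c_2)I(T;R)+(c_1-c_2)I(S;RZ)+c_2I(ST;RZ).
\]

\noindent\textbf{Step 1: A point with weighted sum $\Upsilon$.}
Set $R_1+C_1=I(S;RZ)$ and $R_2+C_2=I(T;RZ|S)$. The latter is at least $I(T;RZ)$, by independence. If $a_i\ge b_i$, put $R_i$ at its lower bound in \eqref{prod}. Otherwise put $C_i=0$. This point satisfies \eqref{prod} and has weighted sum $\Upsilon$. So we need a model with the stated alphabet sizes and $\Upsilon\le\Lambda$.

\medskip\noindent\textbf{Step 2: Passing to one copy.}
Take an $\epsilon$-faithful protocol and set $S=(L_1,\mu_1)$, $T=(L_2,\mu_2)$. For each $i$, the state of $STR_iZ_i$ comes from a triple, because the other copies act as independent local ancillas. Its marginal on $R_iZ_i$ is within $\epsilon$ of $\omega_{RZ}$.

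For any classical $Y$ and systems $Q_1,\dots,Q_n$,
\[
\sum_iI(Y;Q_i)\le I(Y;Q^n)+\sum_iH(Q_i)-H(Q^n).
\]
For $Q_i=R_i$ the last two terms cancel. For $Q_i=R_iZ_i$, the Fannes inequality bounds their difference by $n\eta(\epsilon)$, where $\eta(\epsilon)\to0$. We also have
\begin{gather*}
I(S;R^n)\le\log\Theta_1,\qquad I(T;R^n)\le\log\Theta_2,\\
I(S;R^nZ^n)\le\log(\Theta_1N_1),\qquad I(ST;R^nZ^n)\le\log(\Theta_1N_1\Theta_2N_2).
\end{gather*}
Combine these with the coefficients of $\Upsilon$ and average over $i$. Some copy then has $\Upsilon\le\Lambda+o(1)$ as $\epsilon\to0$.

\medskip\noindent\textbf{Step 3: Reducing the alphabets.}
Replace Alice's nonzero operators $\Lambda_s$ by $\theta_s\Lambda_s$, with $\theta_s\ge0$, and require that the state of $RZ$ be unchanged. These are at most $N$ real linear equations. Tracing out $Z$ shows that they force $\sum_s\theta_s\Lambda_s=I$, so the solutions form a nonempty bounded polytope of POVMs. On this polytope $I(T;R)$ is constant and the other three terms of $\Upsilon$ are affine. A minimizing vertex has at most $N$ nonzero coordinates.

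Now rescale Bob's operators while preserving the state of $SRZ$. This takes at most $N^2$ equations, and $\Upsilon$ is again affine. So $T$ needs at most $N^2$ values. Triples with these alphabet sizes form a compact set on which $\Upsilon$ is continuous. A limit as $\epsilon\to0$ gives the required model.\qed

\section{Proof of Theorem~\ref{thm:integer}}\label{sec:p3}

\subsection{Achievability}

Let $t=1/m$ with $m\ge8$, and take $S_1,\dots,S_4$ from Lemma~\ref{lem:four}. Define $\tilde S_x=\bigoplus_gS_{g(x)}$, where $g$ runs over the $24$ permutations of $\{1,2,3,4\}$, and put $\tilde S_0=I$. Let $\tau$ be the normalized trace in dimension $24m$. By symmetry, the identity $\sum_{x=1}^4\tilde S_x=4tI$ and its square give
\[
\tau(\tilde S_j)=\beta_j,\qquad\tau(\tilde S_x\tilde S_j)=\kappa_{xj}.
\]
On a copy of $\Phi_{24m}$, Alice measures $\tilde S_x$ and obtains $a$. Bob measures $\tilde S_j$ and multiplies his outcome by $c$ to obtain $b$. The pair $(a,b)$ has exactly the law \eqref{target}.

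Since $\log(24m)<m$ for $m\ge8$, we have $(t+\eta)\log(24m)<1$ for small $\eta>0$. So the $n$ EPR pairs yield $\lfloor n(t+\eta)\rfloor$ copies of $\Phi_{24m}$ with vanishing error. With probability tending to one, there are no more active copies than this. Both encoders know which copies are active. Alice sends $\bot$ or $a$ for each copy, at rate $\log3<2$. Bob sends $b$ for each active copy, at rate $t+\eta$. Let $\eta\to0$.

\subsection{Converse}

Suppose a quadruple with $R_2\le t$ is achievable. Apply Lemma~\ref{lem:one} along a sequence $\epsilon\to0$. All limits below are along this sequence, and $\approx$ means that the trace-norm difference tends to zero.

\medskip\noindent\textbf{Step 1: Bob's question is hidden.}
On an active copy, $Y$ is independent of $X$. The lemma therefore gives $I(JC;E)\le1+o(1)$ for the uniform ensemble of the ten states $\sigma_{j,c}$.

By \eqref{target}, $ab=c$ when $j=x$, and $b=c$ when $j=0$. So for each $j$, some measurement on $E$ recovers $c$ with vanishing error. Fano's inequality gives $I(C;E|J)\ge1-o(1)$, and hence $I(J;E)\to0$. Let $\sigma$ be the average of the ten states. By Pinsker's inequality,
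\begin{equation}\label{hidden}
\tfrac12(\sigma_{j,+}+\sigma_{j,-})\approx\sigma\qquad(j=0,\dots,4).
\end{equation}

\noindent\textbf{Step 2: Approximate commutation.}
For $x\ne\bot$, relabel the outcome $\bot$ of $M^x$ as $(1,1)$, which does not increase the error. After adding a fixed ancilla to all the states, we may assume that each $M^x$ is projective. Then
\[
D_x=\sum_{a,b}ab\,M^x_{ab},\qquad O_x=\sum_{a,b}b\,M^x_{ab}
\]
are commuting reflections. Put $\Delta_j=\frac12(\sigma_{j,+}-\sigma_{j,-})$. By \eqref{target},
\begin{equation}\label{moments}
\Tr D_x\Delta_j\to\kappa_{xj},\qquad\Tr O_x\Delta_0\to1.
\end{equation}
Moreover,
\[
\|(D_x-c)\sigma_{x,c}\|_1^2\le\|(D_x-c)\sqrt{\sigma_{x,c}}\|_2^2=2-2c\Tr D_x\sigma_{x,c}\to0.
\]
The same estimate holds for $O_x$ and $\sigma_{0,c}$. Using \eqref{hidden} and taking adjoints, we obtain
\begin{equation}\label{commute}
D_x\sigma\approx\Delta_x\approx\sigma D_x,\qquad O_x\sigma\approx\Delta_0\approx\sigma O_x.
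\end{equation}

\noindent\textbf{Step 3: An exact identity in the limit.}
Consider the group generated by involutions $d_x,o_x$ for $1\le x\le4$, subject to $d_xo_x=o_xd_x$. Each member of our sequence represents this group by $d_x\mapsto D_x$ and $o_x\mapsto O_x$. Pass to a diagonal subsequence on which the expectation in $\sigma$ of every group element converges. The limit is a state $\tau$ on the group algebra, and it is tracial by \eqref{commute}.

In the GNS representation of a tracial state, $\tau(u^*u)=0$ implies that $u$ acts as zero. Indeed, $\tau(v^*u^*uv)=\tau(u^*uvv^*)=0$ for every $v$, by Cauchy--Schwarz. We now work in this representation.

Equations \eqref{moments} and \eqref{commute} give, for $1\le x,j\le4$,
\[
\tau(o_xo_j)=1,\qquad\tau(d_xd_j)=\kappa_{xj},\qquad\tau(o_jd_x)=t.
\]
The first identity shows that all the $o_x$ equal a single reflection $o$, which therefore commutes with every $d_x$. The other two give
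\[
\tau\Bigl(\bigl(\textstyle\sum_xd_x-4t\,o\bigr)^2\Bigr)=(4+12\kappa)-32t^2+16t^2=0.
\]
So the four reflections $od_x$ sum to $4tI$. By Lemma~\ref{lem:four}, $1/t$ is an integer.\qed

\section{Proof of Theorem~\ref{thm:halt}}\label{sec:p4}

\subsection{Construction of the Task}

We use $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP} in the following form. From a Turing machine one can compute a two-player game with a common question set $\cQ$. Call $(q,a)$ and $(q',a')$ \emph{incompatible} if $(q,q')$ is asked with positive probability and the answers $(a,a')$ are then rejected.
\begin{itemize}
\item If the machine halts, there are projective measurements $\{P_{qa}\}_a$ on some $\mathbb C^d$ with $P_{qa}P_{q'a'}=0$ for all incompatible pairs.
\item Otherwise, no finite-dimensional entangled strategy wins with probability greater than $1/2$.
\end{itemize}

Add to $\cQ$ two questions that are never asked. Let $\mathcal V$ be the set of pairs $(q,a)$ that are not incompatible with themselves, and let $N=|\mathcal V|\ge2$. The graph $\Gamma$ joins distinct elements of $\mathcal V$ that have the same question or are incompatible in either order. The graph $\Gamma^+$ on $\mathcal V\times\{0,1\}$ joins $(v,j)$ to $(v',j')$ when $v\ne v'$ and either $j+j'\ge1$ or $vv'$ is an edge of $\Gamma$. Put
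\[
w=\frac1{|\cQ|-1/6},\qquad\theta=\frac1{12|\cQ|},\qquad\alpha=\frac{w\theta|\cQ|}N,\qquad\delta=\frac{\alpha\theta}{2N}.
\]

The task is a mixture of two cases.
\begin{itemize}
\item With probability $1-\delta$, we have $X=Z=\bot$ and $Y=(\mathsf V,J)$. Here $\mathsf V$ is uniform on $\mathcal V$, and $J$ is independent of it with $\Pr(J=0)=w$.
\item With probability $\delta$, $X$ is a uniform edge of $\Gamma^+$, $Y$ is a uniform endpoint of that edge, and $Z=Y$.
\end{itemize}
The pair $(X,\mathsf V)$ determines $Z$. So Slepian--Wolf coding of $\mathsf V$, with Alice sending $X$, achieves
\[
r=H(\mathsf V|X)=(1-\delta)\log N+\delta.
\]

\subsection{The Halting Case}

First suppose that each copy comes with $\Phi_d$ in place of $\Phi_2$. On input $(v,0)$, Bob measures $\{\bar P_v,I-\bar P_v\}$. If the first outcome occurs, he sets $T=*$ with probability $\theta$. In all other cases $T=v$. On an edge $\{(v,0),(v',0)\}$, Alice measures $\{P_v,I-P_v\}$. Her outcome $S$ consists of $X$ and the result of this measurement, if she makes it.

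These outcomes determine $Z$. If $T\ne*$, then $T$ identifies the endpoint. If $T=*$, then $J=0$. When both endpoints have $j=0$, Alice's result distinguishes them, because $P_vP_{v'}=0$.

The normalized ranks of the $P_v$ sum to $|\cQ|$. Hence $\Pr(T=*\mid X=\bot)=\alpha$, and
\begin{align*}
H(T|S)&\le(1-\delta)\bigl[h(\alpha)+(1-\alpha)\log N\bigr]+\delta\log(N+1),\\
H(T|RA)&\ge(1-\delta)(\alpha/\theta)h(\theta).
\end{align*}
We have $h(\alpha)\le\alpha\log(e/\alpha)$, $h(\theta)\ge\theta\log(1/\theta)+\theta(1-\theta)\log e$ and $\ln(w|\cQ|)\ge2\theta$. Therefore
\[
h(\alpha)-\alpha\log N-(\alpha/\theta)h(\theta)\le-\alpha\bigl[\log(w|\cQ|)-\theta\log e\bigr]\le-\alpha\theta.
\]
Corollary~\ref{cor:layers}(b), with the other three rates large, achieves
\[
R_2=H(T|S)-H(T|RA)\le(1-\delta)(\log N-\alpha\theta)+\delta N<r.
\]
In the actual task, the EPR pairs supply $\Phi_d$ for a positive fraction of the copies. Use this protocol on those copies and Slepian--Wolf coding on the rest. This gives $R_2^*<r$.

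\subsection{The Non-Halting Case}

Say that a family of states \emph{respects} a graph if adjacent vertices have orthogonal supports.

\medskip\noindent\textbf{Step 1: Every ensemble $\{p_v,\sigma_v\}$ respecting $\Gamma$ has $H(\mathsf V|E)\le\log(1/w)$.}
Let $\sigma=\sum_vp_v\sigma_v$. Let $P_v$ now be the support projection of $p_v\sigma_v$, and put $\phi_v=\Tr(P_v\sqrt\sigma P_v\sqrt\sigma)$. Monotonicity of the Petz--R\'enyi divergences in their order, followed by Cauchy--Schwarz, gives
\[
D(\sigma_v\|\sigma)\ge-2\log\Tr(\sqrt{\sigma_v}\sqrt\sigma)\ge-\log\phi_v.
\]
Hence $H(\mathsf V|E)\le\sum_vp_v\log(\phi_v/p_v)\le\log\sum_v\phi_v$.

We have $\phi_v=\langle\psi|P_v\otimes\bar P_v|\psi\rangle$ for the canonical purification $\psi$ of $\sigma$. In particular $\sum_a\phi_{qa}\le1$ for each $q$. If $\sum_v\phi_v>1/w=|\cQ|-1/6$, then $\sum_a\phi_{qa}>5/6$ for every $q$.

In that case, let the players share $\psi$ and, on questions $q$ and $q'$, measure $\{P_{qa}\}_a$ and $\{\bar P_{q'a'}\}_{a'}$. Each fails to obtain an answer with probability less than $1/6$. They obtain rejected answers with probability at most
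\[
\sum_{a'}\langle\psi|(I-P_{q'a'})\otimes\bar P_{q'a'}|\psi\rangle<1/6.
\]
So they win with probability greater than $1/2$, a contradiction.

\medskip\noindent\textbf{Step 2: Every family $\{\sigma_{v,j}\}$ respecting $\Gamma^+$ has $I(\mathsf VJ;E)\ge\log N$.}
Here $(\mathsf V,J)$ has its law given $X=\bot$. Let $Q_v$ be the support projection of $\sigma_{v,1}$. These projections are mutually orthogonal, and $Q_u\sigma_{v,j}=0$ for $u\ne v$. Measure them together with $Q_\bot=I-\sum_vQ_v$. Call the outcome $O$ and the remaining system $E'$. Either $O=\mathsf V$, or $O=\bot$ and $J=0$.

Put $\beta=\Pr(O=\bot\mid J=0)$. Then
\[
I(J;O)\ge h(w\beta)-wh(\beta)\ge w\beta\log(1/w),
\]
where the second inequality uses concavity of $-(1-u)\log(1-u)$. For an edge $vv'$ of $\Gamma$ we have $\sigma_{v,0}Q_\bot\sigma_{v',0}=0$. So the ensemble conditioned on $O=\bot$ respects $\Gamma$, and Step~1 gives $H(\mathsf V|JOE')\le w\beta\log(1/w)$. Consequently
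\[
H(\mathsf VJ|E)\le H(J|O)+H(\mathsf V|JOE')\le h(w).
\]
Since $H(\mathsf VJ)=\log N+h(w)$, the claim follows.

\medskip\noindent\textbf{Step 3: Removing the error.}
Take the states from Lemma~\ref{lem:one} as $\epsilon\to0$, and write $K_y=\sqrt{\sigma_y}$. The two endpoints of each edge $e=yy'$ of $\Gamma^+$ are distinguished with vanishing error. Hence $I(Y;E|X=e)\to1$ and $\|K_yK_{y'}\|_1\to0$.

Use a singular value decomposition to write $-K_yK_{y'}=B_{y,e}^\dagger B_{y',e}$, where both factors have squared Hilbert--Schmidt norm $\|K_yK_{y'}\|_1$. Put $B_{y,e}=0$ when $y\notin e$. Stack $K_y$ and all the $B_{y,e}$ into an operator $K'_y:E\to E\oplus\bigoplus_eE$. Then $K_y'^\dagger K'_{y'}=0$ on every edge. So the normalized states $K'_yK_y'^\dagger$ respect $\Gamma^+$, and their distances from the $\sigma_y$ tend to zero.

The Alicki--Fannes continuity bound for $H(Y|E)$ does not depend on $\dim E$. Step~2 therefore gives $I(Y;E|X=\bot)\ge\log N-o(1)$. By Lemma~\ref{lem:one}, every achievable quadruple has $R_2\ge(1-\delta)\log N+\delta=r$.\qed

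\section{Conclusion}\label{sec:concl}

We corrected the coset-code bound for distributed measurement simulation and combined it with unstructured coding in a strictly larger region. That region is exact for product states. For general states no finite-letter formula is exact, and optimality of a rate is undecidable.

Two questions are not settled here. Our negative results use entanglement, so they leave open whether a single-letter formula exists for separable or classical states. Also, the gain in Theorem~\ref{thm:halt} can be arbitrarily small, so we do not rule out an algorithm that approximates the region to any prescribed accuracy.

\appendix

\section{Proof of Lemmas}\label{app:lem}

\subsection{Proof of Lemma~\ref{lem:hash}}

Write $\xi^n$ as an $n\times d$ matrix, and stack the $G_i$ into one matrix $G$. Let $\mathcal K$ be the additive group in which $K$ takes values, and fix a nontrivial additive character $e$ of $\FF$. The characters of $\mathcal K$ are indexed by matrices $\Theta$ with $d$ columns whose rows in the $i$th block lie in $\cA_i$. They satisfy
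\[
\chi_\Theta(K)=e(\langle G^T\Theta,\xi^n\rangle).
\]
Those $\Theta$ whose row space lies in $\cL$ form a subgroup $\Gamma_\cL$. The left side of \eqref{hashcond} is $\log|\Gamma_\cL|$.

Regard $\sigma_{KE^n}$ as an operator-valued function $g$ on $\mathcal K$. Let $\Pi_\cL$ retain its Fourier components in $\Gamma_\cL$. This map averages over cosets of the annihilator of $\Gamma_\cL$, so it is a channel. Let $\Pi'_\cL$ retain the components whose row space equals $\cL$. By M\"obius inversion on the lattice of subspaces, $\Pi'_\cL$ is a linear combination of the $\Pi_{\cL'}$ with coefficients depending only on $\FF$ and $d$. It therefore increases the trace norm by at most a constant factor. Since
\[
g-\pi_K\otimes\sigma_E^{\otimes n}=\sum_{\cL\ne0}\Pi'_\cL g,
\]
it suffices to treat one $\cL\ne0$ with $\Pi'_\cL\ne0$. For such an $\cL$, \eqref{hashcond} gives $H:=H(\cL|E)>0$.

Let $Y$ list the values at $\xi$ of a basis of $\cL$. Then $\Pi_\cL g$ is the image under a channel of $\sigma_{YE}^{\otimes n}=\sum_y|y\rangle\langle y|\otimes\sigma_y$, and $\Pi'_\cL g=\Pi'_\cL\Pi_\cL g$. The quantum asymptotic equipartition property \cite{TCR} provides positive operators $\tilde\sigma_y$ of total trace at most one, and a state $\zeta$, with
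\[
\sum_y\|\tilde\sigma_y-\sigma_y\|_1\to0,\qquad\tilde\sigma_y\le2^{-n(1-\delta/2)H}\zeta.
\]
Replacing $\sigma_y$ by $\tilde\sigma_y$ changes $\Pi'_\cL g$ by $o(1)$, uniformly in $G$. Call the result $\tilde g$, and put $B_y=\zeta^{-1/4}\tilde\sigma_y\zeta^{-1/4}$. The inequalities of H\"older and Cauchy--Schwarz, and Parseval's identity, give
\[
\|\tilde g\|_1^2\le|\mathcal K|\sum_k\|\zeta^{-1/4}\tilde g(k)\zeta^{-1/4}\|_2^2
=\sum_\Theta\Bigl\|\sum_y\chi_{G^T\Theta}(y)B_y\Bigr\|_2^2.
\]
Here $\Theta$ has row space $\cL$, and $\chi_{G^T\Theta}$ is the character of $y$ defined by $G^T\Theta$. For each such $\Theta$, the rows of $G^T\Theta$ are independent and uniform in $\cL$, so this character is uniformly random. Each term therefore has expectation
\[
\sum_y\|B_y\|_2^2\le2^{-n(1-\delta/2)H}.
\]
There are at most $2^{n(1-\delta)H}$ terms, so $\mathbb E\|\tilde g\|_1\le2^{-n\delta H/4}$.\qed

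\subsection{Proof of Lemma~\ref{lem:uhl}}

Let $p$ be the law of $K$ and put $\epsilon_k=\|\sigma_{E|k}-\psi_E\|_1$. Then $\|p-\pi_K\|_1\le\epsilon$ and $\sum_kp(k)\epsilon_k\le2\epsilon$. By Uhlmann's theorem, an isometry on $A$ maps $\psi_{AE}$ to within $2\sqrt{\epsilon_k}$ of a purification of $\sigma_{LE|k}$. The $k$th POVM applies this isometry and measures $L$. If $p(k)=0$, it is arbitrary. The total error is at most $\epsilon+2\sum_kp(k)\sqrt{\epsilon_k}\le\epsilon+2\sqrt{2\epsilon}$.\qed

\subsection{Proof of Lemma~\ref{lem:one}}

Take an $\epsilon$-faithful protocol. The law of $(X^n,Y^n,Z^n)$ is within $\epsilon$ of the target. It depends only on the diagonal blocks of the encoders' POVMs in the input basis. So we may assume that each encoder reads its inputs and then measures its qubits.

Consider the moment after Bob's measurement and before Alice's. Let $E_0$ consist of Alice's qubits, $\mu_2$ and $L_2$. The qubits and $\mu_2$ are jointly independent of the inputs, and $L_2$ is classical. Hence
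\[
\log\Theta_2\ge I(Y^n;E_0|X^n)=\sum_iH(Y_i|X_i)-H(Y^n|X^nE_0)\ge\sum_iI(Y_i;E_0X_{-i}|X_i),
\]
where $X_{-i}$ omits the $i$th input. Choose $i$ with the smallest term and put $E=(E_0,X_{-i})$. Given $(X_i,Y_i)$, the state of $E$ depends only on $Y_i$. Given $X_i=x$, drawing $\mu_1$, running Alice's measurement and Charlie's map, and keeping $Z_i$ defines a POVM $M^x$ on $E$. The error on this copy is at most $\epsilon$.\qed

\subsection{Proof of Lemma~\ref{lem:four}}

Put $\gamma=4t$ and $B=S_1+S_2=\gamma I-S_3-S_4$. The spectrum of $B$ lies in $[\gamma-2,2]$. The operator $S_1-S_2$ anticommutes with $B$ and has square $4I-B^2$. Applying it to approximate eigenvectors shows that, if $\lambda\ne2$ is in the spectrum, then so is $-\lambda$. Likewise, using $S_3-S_4$, if $\lambda\ne\gamma-2$ is in the spectrum, then so is $2\gamma-\lambda$.

Applying these two moves in order adds $2\gamma$, and this is possible unless $\lambda\in\{2,2-\gamma\}$. Since the spectrum is bounded, it contains one of these two values. Applying the moves in reverse order subtracts $2\gamma$, and this is possible unless $\lambda\in\{\gamma-2,2\gamma-2\}$. Starting from $2$ or $2-\gamma$, we must reach one of the latter values. Hence $4/\gamma$ is an integer.

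Conversely, let $\gamma=4/m$ and $B=\operatorname{diag}(\lambda_0,\dots,\lambda_{m-1})$, where $\lambda_{2k}=2-2k\gamma$ and $\lambda_{2k-1}=2k\gamma-2$. The eigenvalues of $B$ lie in $[-2,2]$ and form pairs $\pm\lambda$, apart from unpaired eigenvalues equal to $2$. The same holds for $\gamma I-B$. Each of these two matrices is therefore a sum of two real reflections, because $2=1+1$ and
\[
\begin{pmatrix}2\cos\varphi&0\\0&-2\cos\varphi\end{pmatrix}
=\sum_{\pm}\begin{pmatrix}\cos\varphi&\pm\sin\varphi\\ \pm\sin\varphi&-\cos\varphi\end{pmatrix}.
\]
This gives the four reflections.\qed

\section{Proof of Corollary~\ref{cor:layers} and Proposition~\ref{prop:false}}\label{app:prop}

\subsection{Proof of Corollary~\ref{cor:layers}}

For (a), take $r_W=H(W)$, $k_U=(r_W-R_1)^+$ and $f_U=(r_W-R_1-C_1)^+$. Define $k_V,f_V$ in the same way from $R_2,C_2$, and set the other parameters to zero. Then $r_W-k_U\le R_1$ and $k_U-f_U\le C_1$, and similarly for Bob. Condition \eqref{c1} is clear, and \eqref{c2}--\eqref{c4} follow from \eqref{five}.

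Condition \eqref{c5} is trivial if $f_U$ or $f_V$ vanishes. Otherwise, for $\lambda=1$ it is \eqref{six}. For $\lambda\ne1$, the pair $(W,U+\lambda V)$ determines $(U,V)$, so
\[
f_U+f_V\le H(UV|RZ)\le H(W)+H(U+\lambda V|RZ).
\]

For (b), take $k_S=(r_S-R_1)^+$ and $f_S=(r_S-R_1-C_1)^+$, and similarly for $T$. Set the remaining parameters to zero. Conditions \eqref{c1}--\eqref{c5} then follow directly from the hypotheses.\qed

\subsection{Proof of Proposition~\ref{prop:false}}

Let $p>34^{12}$ be prime. Alice and Bob share $\Phi_p$, and both hold a classical variable $X$ that is uniform on $\FF_{17}^6$. Measuring $\Phi_p$ in the standard basis gives them a common uniform $K\in\FF_p$. They independently draw $N_1,N_2$ uniformly from $X^\perp$. Let $\iota$ read a vector in $\{0,\dots,16\}^6$ as an integer in base $34$, and put
\[
U=\iota(N_1)+K,\qquad V=\iota(N_2)-K\qquad\text{in }\FF_p.
\]
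No carries occur in $W=\iota(N_1)+\iota(N_2)$. So $W$ determines $Z=N_1+N_2\in\FF_{17}^6$, which is uniform on $X^\perp$. Let $M$ be the POVM defined by this procedure. It satisfies the hypotheses of \cite[Theorem~1]{AP}.

We have $H(W)\le6\log34$ and $H(U|RB)=H(V|RA)=H(N_1|X)\ge5\log17$. Since $\Phi_p$ is pure, $K$ is independent of $(R,N_1,N_2)$. Thus
\[
H(UV|RZ)\ge H(U|RZ)=H(V|RZ)=\log p\ge2H(W).
\]
The three inequalities of \eqref{five} that involve $C_1$ or $C_2$ are therefore vacuous. So \eqref{five} admits $R_1=R_2=6+\log17$ and $C_1=C_2=0$.

On the other hand, merge Alice and Bob into one encoder that knows $X^n$. Any protocol then synthesizes the classical channel from $X$ to $Z$, with total communication and common randomness rate $\Sigma$. By the converse of Cuff \cite[Theorem~II.1]{Cuff}, $\Sigma\ge I(XZ;Y)$ for some $Y$ given which $X$ and $Z$ are independent. Given $Y=y$, the supports of $X$ and $Z$ are orthogonal subsets of $\FF_{17}^6$, so the product of their sizes is at most $17^6$. Since $H(XZ)\ge11\log17$, we obtain
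\[
\Sigma\ge5\log17>12+2\log17.
\]
The quadruple above is therefore not achievable.\qed

\end{document}
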